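\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\proj}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Ol}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\Cu}{\mathcal C}
\newcommand{\Sp}{\mathcal S}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\cone}{NE}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The cone of curves of Fano varieties of large pseudoindex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
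We prove that the cone of curves of a smooth Fano variety of dimension $n$, Picard number $\rho$ and pseudoindex $i\ge2$ is simplicial if $n\le\rho(i-1)+i$, and we determine the possible types of its extremal rays. For all $i\ge 2$ and $\rho\ge3$ we construct non-simplicial cones in every larger dimension. In particular the cone is simplicial whenever $i\ge(n+3)/4$, and this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

By a {\sf Fano variety} we mean a complex projective manifold $X$ with $-K_X$ ample. We write $n$ for its dimension, $\rho_X$ for its Picard number and $i_X$ for its {\sf pseudoindex}, the least anticanonical degree of a rational curve on $X$. The cone of curves $\cone(X)$ is polyhedral, and it is {\sf simplicial} if it has exactly $\rho_X$ extremal rays.

The generalized Mukai conjecture \cite{BCDD} asserts that the {\sf defect}
$$\delta_X:=n-\rho_X(i_X-1)$$
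is non negative, and vanishes only for $(\proj^{i_X-1})^{\rho_X}$. After partial results, among them \cite{ACO,NO,No}, it has recently been proved by OpenAI \cite{OAI}. Varieties of defect one have been classified by Fujita \cite{Fu} for $\rho_X\le3$ or $n\le 5$, and by Li \cite{Li} in general; see also \cite{No2} for varieties of large pseudoindex.

Chierici and Occhetta \cite{CO} proved that $\cone(X)$ is simplicial if $n\ge5$ and $i_X=n-3$, and listed the possible types of the rays. When $\rho_X\ge2$ their hypothesis forces $n\le8$. In this paper we find, in all dimensions, the exact range of $(n,\rho_X,i_X)$ with $i_X\ge2$ in which the cone must be simplicial.

For an extremal ray $R$, let $c(R)$ be the codimension of its exceptional locus, and let $f(R)$ be the least dimension of a non trivial fiber of its contraction.

\begin{theorem}\label{main}
Let $X$ be a Fano variety of dimension $n$ and pseudoindex $i_X\ge2$ such that
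\begin{equation}\label{range}
n\le\rho_X(i_X-1)+i_X .
\end{equation}
Then $\cone(X)$ is simplicial, at least one of its rays is of fiber type, and
$$\sum_R f(R)\le n .$$
Moreover, let $i\ge2$, $\rho\ge2$, $0\le\delta\le i$ and $n=\rho(i-1)+\delta$. Pairs of positive integers $(c_1,f_1),\dots,(c_q,f_q)$, with $q\ge 0$, are the invariants $(c(R),f(R))$ of the birational rays of some Fano $n$-fold of pseudoindex $i$ and Picard number $\rho$ if and only if
\begin{equation}\label{list}
q\le\rho-1,\qquad i-1+c_j\le f_j\le n-c_j,\qquad \sum_{j=1}^q(f_j-i+1)\le\delta .
\end{equation}
\end{theorem}

The bound (\ref{range}) is optimal for every pseudoindex and every $\rho_X\ge 3$.

\begin{theorem}\label{sharp}
Let $i\ge2$ and $\rho\ge3$. There exists a Fano $n$-fold of pseudoindex $i$ and Picard number $\rho$ whose cone of curves is not simplicial if and only if $n>\rho(i-1)+i$.
\end{theorem}

Since cones of dimension at most two are simplicial, we obtain a bound which does not involve the Picard number.

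\begin{corollary}\label{quarter}
If $i_X\ge(n+3)/4$ then $\cone(X)$ is simplicial. For every $i\ge2$ there is a Fano variety of dimension $4i-2$, with index and pseudoindex $i$, whose cone of curves is not simplicial.
\end{corollary}

For $i_X=n-3$ the inequality of the corollary reads $n\ge5$, which is the hypothesis of \cite{CO}. Conditions (\ref{list}) give back the table of \cite{CO}, except for the rows with $n=5$ and $\rho_X=2$. These lie just outside (\ref{range}), include varieties without fiber type contractions, and are not reproved here.

In the next case, $i_X=n-4$, the cone can fail to be simplicial for $n=6$. For $n\ge7$ and $\rho_X\ge2$ the complete list is below. As in \cite{CO}, the symbols $F$ and $S$ denote rays of fiber type and small rays, and $D_j$ denotes a ray contracting a divisor onto a variety of dimension $j$.

\begin{center}
\begin{tabular}{|c|c||l|}\hline
$\dim X$&$\rho_X$&Extremal rays\\ \hline\hline
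$7$&$2$&$(F,F)$, $(F,D_1)$, $(F,D_2)$, $(F,D_3)$, $(F,S)$\\
&$3$&$(F,F,F)$, $(F,F,D_3)$\\ \hline
$8$&$2$&$(F,F)$, $(F,D_2)$, $(F,D_3)$, $(F,S)$\\ \hline
$9$&$2$&$(F,F)$, $(F,D_3)$\\ \hline
$10$&$2$&$(F,F)$\\ \hline
\end{tabular}
\end{center}

\medskip
Section \ref{back} recalls the results that we use, and section \ref{examples} contains the constructions. In section \ref{chains} we produce chains of rational curves of small degree which meet given subvarieties. The starting point is taken from \cite[Section 3]{OAI}: the cotangent class at a very general point maps the space of stable maps to a weighted projective space (see also \cite{MM}), and the image of the boundary is small. We apply this idea to actual families, without virtual classes or quantum cohomology. This keeps track of the signs of intersection numbers, which is what the study of cones requires.

In section \ref{fiber} we construct faces of fiber type, and in section \ref{number} we count the rays. In section \ref{type} we complete the proof of theorem \ref{main} by establishing the following

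\begin{theorem}\label{tower}
Let $X$ be as in theorem \ref{main}.
\begin{itemize}
\item[(a)] The class of every unsplit covering family of rational curves spans an extremal ray.
\item[(b)] The rays can be numbered so that the contractions $X\to X_k$ of the faces $R_1+\dots+R_k$ satisfy $\dim X_{k-1}-\dim X_k\ge f(R_k)$ for $k=1,\dots,\rho_X$, where $X_0=X$.
\end{itemize}
\end{theorem}

Part (a) answers, in the range (\ref{range}), the extremality question studied by Bonavero, Casagrande and Druel \cite{BCD}, in the case of unsplit families.

\section{Background material}\label{back}

\subsection{Notation}
From now on $X$ is a Fano variety of dimension $n$ with $i_X\ge2$, and
$$m=i_X-1,\qquad \rho=\rho_X,\qquad \delta=n-\rho m .$$
Thus (\ref{range}) means $\delta\le m+1$. Degrees are anticanonical unless otherwise stated. Subvarieties are closed and irreducible, and divisor classes may have real coefficients. For a closed subset $Y\subset X$, we denote by $\cone(Y)$ and $N_1(Y)$ the convex cone and the subspace \emph{of $N_1(X)$} generated by the curves in $Y$. Angle brackets denote linear spans.

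\subsection{Extremal contractions}
We call a subspace $W\subset N_1(X)$ {\sf extremal} if it is spanned by a face of $\cone(X)$. In this case $L_W$ denotes a nef divisor vanishing exactly on this face, and $\varphi_W$ denotes the contraction of the face. The kernel of $(\varphi_W)_*$ on $N_1(X)$ is $W$. For a ray $R$ we write $\varphi_R$ for the contraction and $\Exc(R)$ for its exceptional locus, which is covered by rational curves of $R$.

\subsection{Families of rational curves}
We follow \cite{Ko}. A {\sf family of rational curves} $V$ is an irreducible component of $\textrm{Ratcurves}^n(X)$, and $[V]$ is the class of its members. It is {\sf unsplit} if it is proper, and {\sf covering} if the union $\loc(V)$ of its members is dense. We denote by $V_y$ the set of members through a point $y$, and by $\loc(V)_Y$ the union of the members which meet $Y$.

A rational curve is {\sf short} if its degree is less than $2i_X$. Short curves form finitely many families, all unsplit.

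\begin{proposition}[{\cite[IV.2.6]{Ko}, \cite{Wi}}]\label{iw}
Suppose that $V$ is unsplit and $y\in\loc(V)$, or that $y$ is general in $\loc(V)$ and $V_y$ is proper. Then
$$\dim\loc(V_y)\ge\deg V-1+\codim\loc(V).$$
If $R$ is an extremal ray, every component of a non trivial fiber of $\varphi_R$ has dimension at least $m+c(R)$.
\end{proposition}

\begin{proposition}\label{free}
\begin{itemize}
\item[(a)] Every non constant map $\proj^1\to X$ whose image contains a very general point is free.
\item[(b)] Every finite subset of $X$ lies on a very free rational curve.
\item[(c)] The classes of free rational curves span $N_1(X)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fano varieties are rationally connected, and (a), (b) are \cite[II.3.11, IV.3.9]{Ko}. Rational curves span $N_1(X)$, and each of them is the handle of a comb with very free teeth which deforms to a free curve \cite[Proposition 2.4]{TZ}. This gives (c), as in \cite[Section 3]{OAI}.
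\end{proof}

\subsection{Chains of rational curves}
A {\sf connected rational cycle} is a nonzero effective $1$-cycle with connected support and rational components. A {\sf chain starting at $Y$} is a sequence $\Gamma_1,\dots,\Gamma_s$ of such cycles in which $\Gamma_1$ meets $Y$ and each $\Gamma_j$ meets the next one.

\begin{lemma}\label{sweep}
Let $V$ be an unsplit family and $Y\subset X$ a closed subset.
\begin{itemize}
\item[(a)] $\cone(\loc(V)_Y)\subset\cone(Y)+\R[V]$.
\item[(b)] If $Y$ is irreducible and $[V]\notin N_1(Y)$, every member of $V$ meeting $Y$ lies in a subvariety of $\loc(V)_Y$ of dimension at least $\dim Y+m$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is due to Occhetta \cite{Oc}; see also \cite[Section 2.5]{CO}. Part (b) is a form of the estimates in \cite{BCDD,ACO}, and we recall the argument.

The universal $\proj^1$-bundle $U\to V$ has dimension at least $n+m-1$. Let $A$ be a component of the preimage of $Y$ in $U$ which meets the given member. Since $X$ is smooth, $\dim A\ge\dim Y+m-1$. It is enough to show that the evaluation $A\times_VU\to X$ on the second factor is generically finite.

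If not, it contracts a curve $B$ which is not in the tautological section. Base change to the normalization of $B$ gives a ruled surface with distinct sections $\sigma$ and $\tau$, mapped into $Y$ and to a point respectively. Numerically $\sigma-\tau$ is a multiple of a fiber, and this multiple is zero because $[V]\notin N_1(Y)$. So $\sigma$ is contracted too, and $\tau^2=\sigma\cdot\tau\ge0$. By the Hodge index theorem the image of the surface is a curve, so $B\to V$ is constant. As both sections are contracted, $B$ is a point, a contradiction.
\end{proof}

\begin{definition}
A subvariety $Z$ is {\sf swept out} from a subvariety $Y$ by unsplit families $U^1,\dots,U^k$ if there are subvarieties $Y=Y_0,Y_1,\dots,Y_k=Z$ with $Y_j\subset\loc(U^j)_{Y_{j-1}}$ and $\dim Y_j\ge\dim Y_{j-1}+m$.
\end{definition}

By lemma \ref{sweep}, such a $Z$ exists if the classes $[U^j]$ are independent modulo $N_1(Y)$ and some chain of members of $U^1,\dots,U^k$ starts at $Y$. Conversely, every point of $Z$ lies on the last curve of such a chain.

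\begin{theorem}[{\cite{Cam}, \cite[IV.4.16]{Ko}}]\label{rc}
Let $\V$ be a finite set of unsplit families, and call two points $\V$-equivalent if they coincide or are joined by a chain of members of these families. There are a dense open set $X^0\subset X$ and a proper morphism $\pi:X^0\to T^0$ whose fibers are equivalence classes. Distinct points of a fiber are joined by a chain of length at most $2^n$.
\end{theorem}

A general fiber of $\pi$ is a point or a Fano variety with trivial normal bundle.

\subsection{Stable maps}
We use the moduli spaces of genus zero stable maps \cite{FP}. By properness and Chow's lemma, any subvariety of such a space is the generically finite image of a normal projective variety which carries a family.

\begin{proposition}[{\cite[Theorem 1]{LP}}]\label{lp}
Let $f:\Cu\to X$ be a family of genus zero stable maps of class $\alpha$ over a smooth projective curve, with two marked sections $p,q$ lying on the same component of the general fiber. Let $\psi$ be the cotangent line bundle along $p$. For each node $\nu$ of a fiber which separates $p$ from $q$, let $\gamma_\nu$ be the class of the side containing $q$. There are positive integers $e_\nu$ such that, for every divisor $D$,
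$$D\cdot f_*q-D\cdot f_*p=(D\cdot\alpha)\deg\psi-\sum_\nu e_\nu\,D\cdot\gamma_\nu .$$
\end{proposition}

Here $e_\nu$ is the vanishing order of the smoothing parameter of $\nu$. For very ample $D$ the formula is the pull-back of the relation in \cite{LP}, and both sides are linear in $D$.

\section{Examples}\label{examples}

We prove here the existence statements of the introduction. Fix $i\ge2$ and put $m=i-1$. Projective bundles parametrize quotients, and $\xi$ denotes the tautological class.

\medskip\noindent{\bf a.} \emph{Four rays in Picard number three.}
This is a higher rank version of a construction of Casagrande and Druel \cite{CD}. Let $N\ge2i-1$ and
$$P=\proj_{\proj^N}(\Ol^{\oplus i}\oplus\Ol(1)^{\oplus i}).$$
Let $H$ be the pull-back of the hyperplane class, $x_h$ the coordinates of $\proj^N$, and $Q(x)$ the equation of a smooth quadric. The summands give sections $a_1,\dots,a_i$ of $\xi$ and $b_1,\dots,b_i$ of $\xi-H$. Let $X$ be the blow-up of $P$ along
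$$\Sigma=\{a_1=\dots=a_i=Q=0\},$$
which is smooth of codimension $i+1$, and let $E$ be the exceptional divisor. Put
$$L_1=H,\qquad L_2=\xi,\qquad L_3=2\xi-E,\qquad L_4=\xi+H-E .$$
These four divisors are base point free. Indeed, the ideal sheaf of $\Sigma$ is generated by the sections $a_ja_l$, $a_jx_hb_l$, $Qb_jb_l$ of $2\xi$, and also by the sections $a_jx_h$, $Qb_j$ of $\xi+H$.

The loci $\{b=0\}$ and $\{a=0\}$ are isomorphic to $\proj^N\times\proj^{i-1}$. Let $C_2$ and $C_3$ be the strict transforms of general lines in the first factors of these two loci, respectively. Let $C_1$ be a line in a fiber of $E\to\Sigma$. Let $C_4$ be the strict transform of a line in a fiber of $P\to\proj^N$ which meets $\Sigma$ in one point. The intersection numbers are
\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
&$L_1$&$L_2$&$L_3$&$L_4$\\ \hline\hline
$C_1$&0&0&1&1\\
$C_2$&1&0&0&1\\
$C_3$&1&1&0&0\\
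$C_4$&0&1&1&0\\ \hline
\end{tabular}
\end{center}
Since $L_1+L_3=L_2+L_4$, these four classes are the edges of the cone $\{L_j\ge0 \text{ for all } j\}$. This cone is therefore the cone of curves of $X$. The divisor $A=L_1+L_3$ has degree one on each $C_j$, so it is ample, and
$$-K_X=2i\xi+(N+1-i)H-iE=iA+(N+1-2i)H .$$
Thus $X$ is a Fano variety of dimension $N+2i-1$, pseudoindex $i$ and Picard number three, with four extremal rays. For $N=2i-1$ it has dimension $4i-2$ and index $i$.

The product $X\times(\proj^m)^{\rho-3}$ has $\rho+1$ rays. As $N$ varies, its dimension takes every value greater than $\rho m+i$. So theorem \ref{sharp} and corollary \ref{quarter} will follow from theorem \ref{main}.

\medskip\noindent{\bf b.} \emph{No ray of fiber type.}
The blow-up of $\proj^{3i-1}$ along a smooth quadric of dimension $2i-2$ has anticanonical class $i(3H-E)$, pseudoindex $i$ and defect $i+1$. Its nef cone is spanned by the big divisors $H$ and $2H-E$. Hence (\ref{range}) is sharp for the existence of a fiber type ray as well. For $i=2$ this example appears in \cite{CO}.

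\medskip\noindent{\bf c.} \emph{The cases allowed by} (\ref{list}).
If $q=0$, take $(\proj^m)^{\rho-1}\times\proj^{m+\delta}$. If $q\ge1$, put
$$t=\delta-\sum(f_j-m)\ge0,\qquad u=i+t-\sum c_j\ge0,\qquad d_j=f_j-m-c_j+1\ge1 .$$
On $\prod_j\proj^{f_j}$, with hyperplane classes $H_j$, consider the bundle of rank $i+t$
$$\E=\Ol^{\oplus u}\oplus\bigoplus_{j=1}^q\left(\Ol(H_j)^{\oplus(c_j-1)}\oplus\Ol(d_jH_j)\right).$$
On $\proj(\E)$ the classes $\xi$ and $H_j$ are nef, their sum is ample, and
$$-K_{\proj(\E)}=i\Big(\xi+\sum H_j\Big)+t\xi .$$
Suppose that $c_j<i+t$ for all $j$. Then $\E$ has a trivial summand on $\proj^{f_j}$. This gives a rational curve of degree $i$ on which $H_j$ has degree one, while $\xi$ and the other $H_l$ vanish. These $q$ curves and a line in a fiber span the cone of curves. The $j$-th ray has fibers $\proj^{f_j}$, and its exceptional locus is a projective subbundle of codimension $c_j$. So $\proj(\E)\times(\proj^m)^{\rho-q-1}$ is the required variety.

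In the remaining case $q=1$, $t=0$, $c_1=\delta=i$ and $f_1=2m+1$. Then $f_1\le n-c_1$ gives $\rho\ge3$. The fiber product
$$\proj(\Ol\oplus\Ol(1)^{\oplus m})\times_{\proj^{2m+1}}\proj(\Ol^{\oplus m}\oplus\Ol(1))$$
has dimension $4m+1$, anticanonical class $i(\xi_1+\xi_2+H)$ and pseudoindex $i$. Two of its rays are of fiber type. The third contracts $\proj^{2m+1}\times\proj^{m-1}$, of codimension $i$, onto the second factor. We take the product of this variety with $(\proj^m)^{\rho-3}$.

\section{Chains of rational curves meeting a subvariety}\label{chains}

In this section we do not assume (\ref{range}). We denote by $x$ a very general point of $X$, chosen after the subvarieties under consideration. By proposition \ref{free} (a), the space $\Hom(\proj^1,X;\infty\mapsto x)$ has dimension $b$ at every map of degree $b$.

\begin{definition}
A {\sf based family} is a family $f:\Cu\to X$ of genus zero stable maps of class $\beta\neq0$ over a normal projective variety $M$, with two marked sections $p,q$ such that $f(p)=x$. We denote by $\psi$ the cotangent line bundle along $p$.
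\end{definition}

In a fiber of a based family, let $\nu_1,\dots,\nu_s$ be the nodes which separate $p$ from $q$, numbered starting from $q$. They cut the fiber into $s+1$ connected {\sf pieces}, none of which is contracted, by stability. The images of the pieces not containing $p$ form a chain $\Gamma_1,\dots,\Gamma_s$ starting at $f(q)$, the {\sf chain of the fiber}. The classes $[\Gamma_1+\dots+\Gamma_j]$ are its {\sf tails}. A tail of the general fiber is a tail of every fiber.

\begin{lemma}\label{psi}
Let $M$ be a based family.
\begin{itemize}
\item[(a)] The line bundle $\psi$ is semiample.
\item[(b)] If the general fiber is irreducible and $M\to\overline M_{0,2}(X,\beta)$ is generically finite onto its image, then $\psi$ is big.
\item[(c)] If $\psi$ is big and $\Gamma_1,\dots,\Gamma_s$ is the chain of the general fiber, then
$$\dim M\le\deg\beta-1-\sum\deg\Gamma_j .$$
If $s\ge1$ and equality holds, then $x$ lies in the closure of the union of the curves $\Gamma_s$.
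\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi:\Cu\to M$ be the projection. The exact sequence
$$0\to\Ol_M\to\pi_*\Ol_{\Cu}(p)\to\psi^{-1}\to0$$
is split by evaluation along $q$. This gives a regular function $u$ on $\Cu\setminus p$, with values in $\psi$, which vanishes along $q$ and has a simple pole along $p$. On each fiber, $u$ is a coordinate on the component $C_0$ containing $p$, and is constant on the other components. Its zero set on the fiber is $q$ if no node separates $p$ from $q$, and is the union of the pieces not containing $p$ otherwise.

Embed $X$ in $\proj^r$. Let $H$ be a hyperplane not containing $x$ whose preimage in the general fiber is finite. The elementary symmetric functions $e_j(H)$ of the values of $u$ on $f^*H$ are rational sections of $\psi^j$. The divisor $f^*H$ is proper over $M$ and disjoint from $p$, so the restriction of $u$ to it is integral over $\Ol_M$. As $M$ is normal, the sections $e_j(H)$ are regular.

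Given any fiber, a general $H$ cuts it in a finite scheme, and meets the piece containing $p$ at a point where $u\ne0$. Then some $e_j(H)$, $j\ge1$, is nonzero at the corresponding point of $M$. This proves (a). Finitely many hyperplanes thus define a morphism $\Theta$ from $M$ to a weighted projective space, and $\psi$ is big if and only if $\Theta$ is generically finite onto its image. We include $r+1$ independent hyperplanes among them.

A map from $\proj^1$ with $f(p)=x$ is determined by the divisors $f^*H$ for these $r+1$ hyperplanes. The morphism $\Theta$ records these divisors up to a rescaling of $u$, and (b) follows.

For (c), consider a general fiber. Let $b$ be the degree of $f|_{C_0}$, and let $t$ be the number of trees attached to $C_0$ within the piece containing $p$. Apart from discrete data, the vector $(e_j(H))$ depends only on the map $f|_{C_0}$, written in the coordinate $u$, and on the $t$ points of attachment. So the affine cone over $\Theta(M)$ has dimension at most $b+t$. Each tree has degree at least two, hence
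$$\dim M+1\le b+t\le\deg\beta-\sum\deg\Gamma_j-t .$$
In case of equality in (c) we have $t=0$, and the maps $f|_{C_0}$ are dense in a component of $\Hom(\proj^1,X;\infty\mapsto x)$. This component is stable under the automorphisms of $\proj^1$ fixing $\infty$. So the closure of the set of points $f(0)$ contains the curves $f(C_0)$, and hence $x$. Finally $f(0)=f(\nu_s)$ lies on $\Gamma_s$.
\end{proof}

\begin{lemma}\label{break}
Let $M$ be a based family with $\dim M\ge1$ and $\psi$ big, such that $f(q)$ lies in a subvariety $Y$. Let $D$ be a divisor which is positive on $\beta$, non positive on $\cone(Y)$, and zero on the tails of the general fiber. Then there is a prime divisor of $M$ on which $\psi$ is big, and whose general fiber has a tail $\gamma$ with $D\cdot\gamma>0$.
\end{lemma}

\begin{proof}
Stratify $M$ by finitely many irreducible locally closed sets on which the set of tails is constant. Let $T$ be the normalization of a curve in $M$ which $\Theta$ maps onto a general complete intersection curve of $\Theta(M)$. Then $\psi\cdot T>0$. The curve $T$ meets the open stratum, and misses every stratum whose image has codimension at least two in $\Theta(M)$.

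Cut the family over $T$ along the separating nodes of its general fiber, and apply proposition \ref{lp} to each of the resulting families. The degree of $D$ is $D\cdot\beta$ on the piece containing $p$, and zero on the other pieces. So the sum of these relations is
$$D\cdot f_*q=(D\cdot\beta)(\psi\cdot T)-\sum_\nu e_\nu\,D\cdot\gamma_\nu ,$$
where the $\gamma_\nu$ are tails of special fibers and $e_\nu>0$. The left hand side is non positive, so $D\cdot\gamma_\nu>0$ for some $\nu$. The corresponding stratum is not the open one, and its image has codimension one in $\Theta(M)$. Its closure is the required divisor.
\end{proof}

\begin{proposition}\label{chain}
Let $Y$ be a subvariety and $W\supset N_1(Y)$ a subspace of codimension $k$ in $N_1(X)$. Let $D$ be a divisor which is non positive on $\cone(Y)$ and positive on some free rational curve. There is a chain $\Gamma_1,\dots,\Gamma_s$ starting at $Y$ such that
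\begin{itemize}
\item[(a)] the classes $[\Gamma_j]$ span $N_1(X)/W$;
\item[(b)] $D\cdot(\Gamma_1+\dots+\Gamma_j)>0$ for some $j$;
\item[(c)] $\sum\deg\Gamma_j\le\codim Y+k+1$;
\item[(d)] if $D$ vanishes on $W$, then $\sum\deg\Gamma_j\le\codim Y+k$, and in case of equality $X$ is covered by connected rational cycles of class $[\Gamma_s]$.
\end{itemize}
\end{proposition}

\begin{proof}
The existence of $D$ implies $Y\ne X$, so $x\notin Y$. Take a very free curve through $x$ and a point $y\in Y$. Any free curve can be deformed so as to meet it at a third point, because $x$ is very general. The union then smooths to a very free curve through $x$ and $y$ \cite[II.7.6]{Ko}. Thus we may add any sum of free classes to the class of our curve.

By proposition \ref{free} (c), the sums of free classes on which $D$ is positive form a Zariski dense semigroup in $N_1(X)$. Also, the effective $1$-cycles of degree at most $n+\rho$ have finitely many classes. We can therefore find a rational curve through $x$ and $y$ whose class $\beta$ satisfies $D\cdot\beta>0$ and $\deg\beta\ge n+\rho+2$, and lies in no proper subspace spanned by $W$ and by some of these finitely many classes.

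The maps of class $\beta$ with $\infty\mapsto x$ and $0\mapsto Y$ form a space of dimension at least $\deg\beta-\codim Y$. Passing to its image in $\overline M_{0,2}(X,\beta)$ and using lemma \ref{psi} (b), we get a based family $M_0$ with irreducible general fiber, $f(q)\in Y$, $\psi$ big, and
$$\dim M_0\ge\deg\beta-\codim Y-1 .$$

We construct based families $M_1,M_2,\dots$ with $\psi$ big, each the normalization of a prime divisor of the previous one. By lemma \ref{psi} (c), the chain of the general fiber of $M_j$ has total degree at most $\codim Y+j$. Let $W_j$ be the span of $W$ and of the tails of this fiber.

We get $M_1$ from lemma \ref{break} applied to $D$. This gives (b) for $M_1$ and for all later families. Suppose that $M_j$ has been constructed, with $\dim W_j\ge\dim W+j-1$, and that $W_j\neq N_1(X)$. Then $j\le k$, so $\dim M_j\ge1$ and the tails have degree at most $n+\rho$. Hence $\beta\notin W_j$. Lemma \ref{break}, applied to a divisor which vanishes on $W_j$ and is positive on $\beta$, gives $M_{j+1}$ with $W_{j+1}\supsetneq W_j$.

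The process ends with $W_j=N_1(X)$ and $j\le k+1$, which proves (a) and (c). If $D$ vanishes on $W$, then $W_1\ne W$ and it ends with $j\le k$. Equality in (d) forces equality in lemma \ref{psi} (c). Then the very general point $x$ lies in the union of the connected rational cycles of class $[\Gamma_s]$, which is closed, so this union is $X$.
\end{proof}

\begin{proposition}\label{meet}
Let $Y,Y'$ be disjoint subvarieties of $X$ and $a=\codim Y+\codim Y'$. Then some connected rational cycle of degree at most $a$ meets both $Y$ and $Y'$; in particular $a\ge i_X$. If $a=i_X$, there is an unsplit covering family $V$ with $\loc(V)_Y=X$.
\end{proposition}

\begin{proof}
Take a map $\proj^1\to X$ through $x$, a point of $Y$ and a point of $Y'$. Composing with a cover, we may assume that its class $\beta$ has degree at least $a+2$. The maps of class $\beta$ with $\infty\mapsto x$, $0\mapsto Y$ and $1\mapsto Y'$ form a space of dimension at least $\deg\beta-a$. Take the closure of a component in $\overline M_{0,3}(X,\beta)$, pass to a normal projective generically finite cover $M$ carrying a family, and forget the third marking.

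We obtain a based family with $f(q)\in Y$, and a further section $h$, possibly through nodes, with $f(h)\in Y'$. The preimage of $Y'$ in a general fiber is finite, so $\psi$ is big by lemma \ref{psi} (b).

As $x\notin Y'$, the section $h$ is disjoint from $p$. So $u\circ h$ is a nonzero regular section of $\psi$, where $u$ is as in the proof of lemma \ref{psi}. Since $\psi$ is nef and $\psi^{\dim M}>0$, it is big on some component $M'$ of the zero divisor of $u\circ h$. On a general fiber over $M'$ we have $u(h)=0$, and $h\ne q$ because $Y\cap Y'=\emptyset$. So the chain of this fiber is not empty and meets $Y'$. By lemma \ref{psi} (c), applied to the normalization of $M'$, its total degree is at most $a$.

If $a=i_X$, the chain is a single short curve and equality holds in lemma \ref{psi} (c). Then $x$ lies in one of the finitely many closed sets $\loc(V)_Y$ with $\deg V=i_X$, and this set must be $X$.
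\end{proof}

\section{Faces of fiber type}\label{fiber}

In the rest of the paper we assume (\ref{range}), that is, $\delta\le i_X=m+1$.

\begin{lemma}\label{excess}
Let $Y$ be a subvariety, $W\supset N_1(Y)$ a subspace of codimension $k$, and $e=\dim Y-m\dim W$.
\begin{itemize}
\item[(a)] We have $e\le\delta$.
\item[(b)] If $e\ge1$, every chain given by proposition \ref{chain} for a divisor vanishing on $W$ consists of $k$ short curves, whose classes form a basis of $N_1(X)/W$.
\item[(c)] If $e\ge1$, there is a subvariety $Z$ swept out from $Y$ by $k$ unsplit families whose classes form a basis of $N_1(X)/W$. It satisfies $\dim Z\ge\rho m+e$ and $\cone(Z)\cap W\subset\cone(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. If $k\ge1$, by proposition \ref{free} (c) some divisor vanishing on $W$ is positive on a free curve. Since $\codim Y=km+\delta-e$, the chain of proposition \ref{chain} satisfies
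\begin{equation}\label{total}
ki_X\le\sum\deg\Gamma_j\le ki_X+\delta-e .
\end{equation}
This gives (a). If $e\ge1$ the total degree is less than $(k+1)i_X$, which gives (b). Part (c) follows from (b) and lemma \ref{sweep}.
\end{proof}

When $Y$ is a point and $W=0$, part (a) is the inequality $\delta\ge0$ of \cite{OAI}.

\begin{lemma}\label{exc}
If $R$ is a birational ray, every component $E$ of $\Exc(R)$ is the locus of an unsplit family with class in $R$.
\end{lemma}

\begin{proof}
Among the families with class in $R$ whose locus is dense in $E$, let $V$ have least degree. For general $y\in E$, minimality and the extremality of $R$ imply that $V_y$ is proper. By proposition \ref{iw} and lemma \ref{excess} (a),
$$\deg V\le\dim\loc(V_y)\le m+\delta<2i_X .\qedhere$$
\end{proof}

\begin{definition}
A proper subspace $W\subset N_1(X)$ is {\sf fibered} if there is a finite set $\V$ of unsplit families with classes in $W$ whose general equivalence class $G_W$ satisfies
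$$N_1(G_W)=W,\qquad\dim G_W\ge m\dim W .$$
The whole space $W=N_1(X)$ is also called fibered, with $G_W=X$.
\end{definition}

The zero subspace is fibered, with $\V=\emptyset$.

\begin{remark}\label{divisor}
Let $W\neq N_1(X)$ be fibered, and let $\pi:X^0\to T^0$ be as in theorem \ref{rc}, with $T^0$ quasiprojective and $\pi$ smooth. As in \cite[Section 2.6]{CO}, the pull-back of a general hyperplane section of $T^0$ closes up to a divisor $D_W$ whose base locus has codimension at least two. It vanishes on $W$, and it is positive on every curve which meets $X^0$ and is not contracted by $\pi$. In particular, a curve meeting $G_W$ lies in $G_W$ if and only if its class is in $W$.
\end{remark}

\begin{lemma}\label{saturate}
Let $W\ne N_1(X)$ be fibered, and let $F$ be a subvariety with $N_1(F)\cap W=0$. There is a subvariety $Y$, all of whose points are $\V$-equivalent to points of $F$, such that
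$$\dim Y\ge\dim F+\dim G_W,\qquad\cone(Y)\subset\cone(F)+W .$$
\end{lemma}

\begin{proof}
The closure $\mathcal R$ of $X^0\times_{T^0}X^0$ in $X\times X$ is irreducible of dimension $n+\dim G_W$ and contains the diagonal. Since the families are proper, the two points of any pair in $\mathcal R$ coincide or are joined by a chain of length at most $2^n$. As $X$ is smooth, a component of $\mathcal R\cap(F\times X)$ has dimension at least $\dim F+\dim G_W$. The second projection is finite on it: by lemma \ref{sweep} (a), a contracted curve would give a curve of $F$ with class in $W$. We take for $Y$ its image, and apply lemma \ref{sweep} (a) again.
\end{proof}

\begin{lemma}\label{extend}
Let $W$ be a fibered subspace.
\begin{itemize}
\item[(a)] Let $V$ be an unsplit family with $[V]\notin W$ whose locus meets the general $G_W$. Then $W'=W+\R[V]$ is fibered, and
$$\dim G_{W'}\ge\dim G_W+m+\codim\loc(V).$$
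\item[(b)] If $W\ne N_1(X)$, then $W$ is a hyperplane in a fibered subspace.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The general class $G'$ for $\V\cup\{V\}$ contains a general $G_W$, hence contains $\loc(V_y)$ for some $y\in\loc(V)$. So $N_1(G')=W'$, by lemma \ref{sweep} (a). The bound follows from proposition \ref{iw} and from lemma \ref{saturate}, applied to a largest component of $\loc(V_y)$.

(b) We may assume that $W$ has codimension $k\ge2$, and we look for a family as in (a). There are finitely many families of short curves. So it is enough to find, for a general $G=G_W$, a short curve which meets $G$ and whose class is not in $W$.

Apply proposition \ref{chain} to $G$ and to a divisor vanishing on $W$. By (\ref{total}) the chain has total degree at most $(k+1)i_X$. One of its irreducible components meets $G$ without lying in it, and its class is not in $W$ by remark \ref{divisor}. If this component is short we are done.

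Otherwise, since there are at least $k$ components, there are exactly $k$, all with multiplicity one. All but one have degree $i_X$, and equality holds in proposition \ref{chain} (d). So $s=k$, the $\Gamma_j$ are irreducible, and none has class in $W$. As $k\ge2$, one of $\Gamma_1$ and $\Gamma_k$ is short. In the first case we take $\Gamma_1$. In the second, short curves of class $[\Gamma_k]$ cover $X$, so one of them meets $G$.
\end{proof}

\begin{proposition}\label{face}
Every fibered subspace $W$ is extremal, and $G_W$ is the general fiber of $\varphi_W$.
\end{proposition}

\begin{proof}
The second assertion follows from the first and remark \ref{divisor}. We prove the first by descending induction on $\dim W$; it is clear for $N_1(X)$. By lemma \ref{extend} (b), $W$ is a hyperplane in a fibered subspace $W'$, which is extremal by induction.

The variety $G_{W'}$ meets $X^0$ and is not contracted by $\pi$, so $D_W$ is not identically zero on $W'$. The free curves of $G_{W'}$ are free in $X$ and span $W'$. As $D_W$ is effective, it is positive on one of them. It is enough to show that $D_W$ is non negative on the face $W'\cap\cone(X)$.

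Suppose that $D_W\cdot R<0$ for an extremal ray $R\subset W'$. Then $\Exc(R)$ lies in the base locus of $D_W$, so a component $F$ of a non trivial fiber of $\varphi_R$ has dimension at least $m+2$. Lemma \ref{saturate} gives a subvariety $Y$ with
$$\dim Y\ge m\dim W'+2,\qquad\cone(Y)\subset R+W .$$
Put $D=D_W-tL_{W'}$. Choose $t$ so large that $D$ is negative on every effective $1$-cycle of degree at most $n+\rho+1$ whose class is not in $W'$. Since $D=D_W$ on $W'$, proposition \ref{chain} applies to $Y$, $W'$ and $D$.

By (b) of that proposition some $\Gamma_1+\dots+\Gamma_j$ has class in $W'$, and so $[\Gamma_1]\in W'$ by extremality. If $k=\codim W'$, then (a) gives $s\ge k+1$, and (c) gives
$$(k+1)i_X\le\codim Y+k+1\le ki_X+\delta-1 .$$
This contradicts $\delta\le i_X$.
\end{proof}

\begin{corollary}\label{phi}
Let $\Phi\subset N_1(X)$ be the span of the classes of all unsplit covering families, and let $V^1,\dots,V^p$ be such families whose classes $v_1,\dots,v_p$ form a basis of $\Phi$. Then $\Phi$ is fibered, and $\Phi\cap\cone(X)$ is the simplicial face generated by $v_1,\dots,v_p$. The class of every unsplit covering family spans one of its rays.
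\end{corollary}

\begin{proof}
By lemma \ref{extend} (a), any set of unsplit covering families spans a fibered, hence extremal, subspace. Let $W$ be the span of the $v_l$ with $l\ne j$. Intersecting with $L_W$ shows that the coefficient of $v_j$ is non negative on $\Phi\cap\cone(X)$.
\end{proof}

This proves theorem \ref{tower} (a).

\section{The number of extremal rays}\label{number}

We now prove that $\cone(X)$ is simplicial. The proof rests on the following criterion, in which one sequence of families is used in both directions.

\begin{lemma}\label{criterion}
Let $W$ be spanned by a simplicial face $\sigma$, and let $U^1,\dots,U^k$ be unsplit families whose classes $u_1,\dots,u_k$ form a basis of $N_1(X)/W$. Let $Y,Y'$ be subvarieties whose curves have classes in $W$. Let $Z$ be swept out from $Y$ by $U^1,\dots,U^k$, and $Z'$ from $Y'$ by $U^k,\dots,U^1$.

Suppose that every extremal ray lies in $\sigma$, or contains some $u_j$, or lies in $\cone(Z)\cap\cone(Z')$. Then $\cone(X)$ is simplicial.
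\end{lemma}

\begin{proof}
Write $N_1(X)=W\oplus\R u_1\oplus\dots\oplus\R u_k$. Let $\pi_j$ be the projection which kills $u_{j+1},\dots,u_k$ and fixes the other summands. Let $\pi_j'$ be the one which kills $u_1,\dots,u_{j-1}$.

If $Y_j$ is the $j$-th variety in the sequence leading from $Y$ to $Z$, lemma \ref{sweep} (a) gives $\pi_j(\cone(Z))\subset\cone(Y_j)$. So $\pi_j$ maps every extremal ray into $\cone(X)$, and hence preserves $\cone(X)$. Using $Z'$, we see that $\pi'_j$ does too.

Let $\alpha=w+\sum b_ju_j\in\cone(X)$, with $w\in W$. Then $w=\pi_0(\alpha)$ lies in $\sigma$. Also $w+b_ju_j=\pi_j\pi_j'(\alpha)$ lies in $\cone(X)$, and intersecting with $L_W$ gives $b_j\ge0$. Thus $\cone(X)$ is generated by $\sigma$ and $u_1,\dots,u_k$.
\end{proof}

If $\Phi=N_1(X)$ we are done by corollary \ref{phi}, so assume that $\Phi\ne N_1(X)$.

For a ray $R\not\subset\Phi$, every component of a non trivial fiber of $\varphi_R$ has dimension at least
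\begin{equation}\label{fibers}
m+\max\{1,c(R)\}.
\end{equation}
If $R$ is birational, this is proposition \ref{iw}. If $R$ is of fiber type, a general fiber of dimension $m$ would be covered by rational curves of degree at most $m+1$, and $R$ would lie in $\Phi$.

For each ray $R\not\subset\Phi$ fix a component $E_R$ of $\Exc(R)$ of maximal dimension, and put
$$c=\max\{1,\ \max_R c(R)\}.$$

\begin{definition}
A ray $R\not\subset\Phi$ is {\sf special} if $c(R)=c$ and there is an unsplit covering family $V^R$ with $\loc(V^R)_{E_R}=X$.
\end{definition}

\begin{remark}\label{special}
Let $R$ be special, and let $W$ be a fibered subspace which contains $[V^R]$ but not $R$. Then $E_R$ meets every fiber of $\varphi_W$. By lemmas \ref{exc} and \ref{extend} (a), $W'=\langle W,R\rangle$ is fibered and $\dim G_{W'}\ge\dim G_W+m+c$.
\end{remark}

\medskip\noindent{\bf Step 1.}\quad \emph{Let $Z$ be a subvariety of dimension at least $\rho m+c$, and let $R\not\subset\Phi$ be an extremal ray. Then $Z$ meets $E_R$ and $R\subset\cone(Z)$, unless $R$ is special and $\dim Z=\rho m+c$.}

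\smallskip
We have
$$\codim Z+\codim E_R\le\delta-c+c(R)\le i_X .$$
If $Z\cap E_R=\emptyset$, proposition \ref{meet} shows that both inequalities are equalities and that $R$ is special. Otherwise $Z$ meets a component $F$ of a non trivial fiber of $\varphi_R$. By (\ref{fibers}),
$$\dim(Z\cap F)\ge m+1-(\delta-c)\ge c\ge1 .$$

\medskip\noindent{\bf Step 2.}\quad \emph{If there is no special ray, then $\cone(X)$ is simplicial.}

\smallskip
Choose $R\not\subset\Phi$ with $c(R)$ maximal, and a component $Y$ of a non trivial fiber of $\varphi_R$. Then $\dim Y\ge m+c$. Sweep out a variety from $Y$ by the covering families $V^1,\dots,V^p$, and then apply lemma \ref{excess} (c) with the subspace $\langle R,\Phi\rangle$. We get $Z$, of dimension at least $\rho m+c$, swept out from $Y$ by families $U^1,\dots,U^{\rho-1}$. These include the $V^j$, and their classes form a basis of $N_1(X)/\langle R\rangle$.

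By step 1 there is a point $z\in Z\cap E_R$. It lies on the last curve of a chain of members of $U^1,\dots,U^{\rho-1}$. Let $Y'$ be a component through $z$ of the fiber of $\varphi_R$. The reversed chain starts at $Y'$, so there is $Z'$ swept out from $Y'$ by $U^{\rho-1},\dots,U^1$, and $\dim Z'\ge\rho m+c$. By step 1 and corollary \ref{phi}, lemma \ref{criterion} applies with $\sigma=R$.

\medskip\noindent{\bf Step 3.}\quad \emph{Two distinct special rays $R',R''$ are independent modulo $\Phi$.}

\smallskip
Suppose not. Since $\Phi$ is extremal, there are generators $r',r''$ of the two rays with
$$r''=r'+\sum\lambda_jv_j .$$
By corollary \ref{phi}, $[V^{R'}]$ and $[V^{R''}]$ are multiples of some $v_a$ and $v_b$. For $j\neq a$, the span $W$ of $r'$ and of the $v_l$ with $l\ne j$ is fibered, by remark \ref{special}. Intersecting with $L_W$ gives $\lambda_j\ge0$. Symmetrically, $\lambda_j\le0$ for $j\ne b$. Thus $r''-r'\in\langle v_a,v_b\rangle$. Three extremal rays cannot lie in a plane, so $a\ne b$.

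The planes $W'=\langle r',v_a\rangle$ and $W''=\langle r'',v_b\rangle$ are fibered, and $G_{W'}$, $G_{W''}$ have dimension at least $2m+c$. Their faces have no common ray, so $\varphi=\varphi_{W''}$ is finite on $G_{W'}$. Hence $\varphi^{-1}(\varphi(G_{W'}))$ has a component of dimension at least $4m+2c$. The classes of its curves lie in $W'+W''$, which has dimension three. Lemma \ref{excess} (a) gives $m+2c\le\delta$, a contradiction.

\medskip\noindent{\bf Step 4.}\quad \emph{Let $\Sp$ be a set of one or two special rays and $W=\langle\Phi,\Sp\rangle$. Then $W$ is fibered, $\dim G_W\ge m\dim W+c\,|\Sp|$, and the face $W\cap\cone(X)$ is simplicial.}

\smallskip
The first two assertions follow from step 3 and remark \ref{special}. Let $\sigma$ be the simplicial cone generated by $\Sp$ and $v_1,\dots,v_p$. We must show that it contains every extremal ray $R\subset W$.

We first choose a sequence of unsplit families $U^1,\dots,U^l$. If $\Sp=\{R'\}$, begin with $V^{R'}$. If $\Sp=\{R',R''\}$, begin with $V^{R'}$, $V^{R''}$ and an unsplit family in $R''$ with locus $E_{R''}$; omit $V^{R'}$ if it is numerically proportional to $V^{R''}$. In both cases continue with those $V^j$ whose rays have not yet appeared.

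Together with $R'$, these families give a basis of $W$ which generates $\sigma$. Each subspace $\langle R',[U^1],\dots,[U^j]\rangle$, $j\ge0$, is extremal: for $j\ge1$ it is fibered, by remark \ref{special} and lemma \ref{extend} (a). A chain of members of $U^1,\dots,U^l$ starts at any point of $X$, by the defining property of $V^{R''}$ and because the $V^j$ and $V^{R'}$ are covering.

So we can sweep out a variety $Y$ by these families from a component of a non trivial fiber of $\varphi_{R'}$, and $\dim Y\ge m\dim W+c$. We claim that $\cone(Y)\subset\sigma$. At the $j$-th stage, a curve has class $\alpha+\lambda[U^j]$ with $\alpha\in\cone(Y_{j-1})$. Intersecting with a nef divisor which supports $\langle R',[U^1],\dots,[U^{j-1}]\rangle$ gives $\lambda\ge0$, and the claim follows by induction.

Lemma \ref{excess} (c) now gives $Z$ with $\dim Z\ge\rho m+c$ and $\cone(Z)\cap W\subset\sigma$. By step 1 and corollary \ref{phi}, every extremal ray $R\subset W$ which is not special lies in $\sigma$.

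Finally let $R\subset W$ be special. Then $\langle\Phi,R\rangle$ is extremal, so $R$ maps to an edge of the image of $W\cap\cone(X)$ in $W/\Phi$. This image is a strictly convex cone of dimension $|\Sp|\le2$, and for the same reason its edges are the images of the rays of $\Sp$. By step 3, $R\in\Sp$.

\medskip\noindent{\bf Final step.}\quad
By step 2 we may assume that special rays exist. Let $\Sp$ consist of the special ray if there is only one, and of any two of them otherwise. Let $W$ be as in step 4; we may assume that $W\neq N_1(X)$.

By lemma \ref{excess} (c) there is $Z$ swept out from $Y=G_W$ by families $U^1,\dots,U^k$ whose classes form a basis of $N_1(X)/W$. Take $z\in Z$, and a component $Y'$ through $z$ of the fiber of $\varphi_W$; then $\dim Y'\ge\dim G_W$. Reversing a chain which ends at $z$, we obtain $Z'$ swept out from $Y'$ by $U^k,\dots,U^1$.

Both $Z$ and $Z'$ have dimension at least $\rho m+c\,|\Sp|$. If $|\Sp|=1$, no ray outside $W$ is special. If $|\Sp|=2$, these dimensions exceed $\rho m+c$. In both cases step 1 shows that every extremal ray outside $W$ lies in $\cone(Z)\cap\cone(Z')$. By lemma \ref{criterion}, $\cone(X)$ is simplicial. \qed

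\section{The type of the extremal rays}\label{type}

By lemma \ref{extend} (b) there is a flag of fibered subspaces
$$0=W_0\subset W_1\subset\dots\subset W_\rho=N_1(X),\qquad\dim W_k=k .$$
They are extremal and the cone is simplicial, so we can number the rays so that $W_k=\langle R_1,\dots,R_k\rangle$. Let $\varphi_k:X\to X_k$ be the contraction of $W_k$, let $G_k$ be its general fiber, and put $g_k=\dim G_k$. By lemma \ref{excess} (a),
\begin{equation}\label{gk}
km\le g_k\le km+\delta .
\end{equation}

\begin{lemma}\label{next}
Let $j<\rho$, and let $Y$ be a subvariety with $N_1(Y)\subset W_j$ and $\dim Y>jm$. Then $Y$ meets a short curve with class in $W_{j+1}\setminus W_j$.
\end{lemma}

\begin{proof}
Put $D=L_{W_j}-tL_{W_{j+1}}$. It vanishes on $W_j$ and is positive on some free curve of $G_{j+1}$. For large $t$ it is negative on every effective $1$-cycle of degree at most $n+\rho$ whose class is not in $W_{j+1}$. In the chain of proposition \ref{chain}, some sum $\Gamma_1+\dots+\Gamma_l$ then has class in $W_{j+1}$, so $[\Gamma_1]\in W_{j+1}$. By lemma \ref{excess} (b), $\Gamma_1$ is short and $[\Gamma_1]\notin W_j$.
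\end{proof}

\begin{proposition}\label{dominate}
For every $k$ we have $\varphi_k(\Exc(R_k))=X_k$.
\end{proposition}

\begin{proof}
Suppose not, and put $R=R_k$. Since $X_\rho$ is a point, there is $l$, with $k\le l<\rho$, such that $\Exc(R)$ dominates $X_{l+1}$ but not $X_l$. A divisor disjoint from $G_l$ is trivial on $W_l$, whereas the exceptional divisor of a divisorial ray is negative on that ray. So $R$ is small.

The general fiber $G=G_{l+1}$ is a Fano variety with $-K_G=-K_X|_G$. Put
$$B=\varphi_l(G),\qquad S=\varphi_l(G\cap\Exc(R)),\qquad s=\dim S .$$
Then $\emptyset\ne S\subsetneq B$, and by (\ref{gk})
\begin{equation}\label{base}
\dim B=g_{l+1}-g_l\le m+\delta\le2m+1 .
\end{equation}
Let $E$ be a component of $G\cap\Exc(R)$ with $\dim\varphi_l(E)=s$, and let $a\ge2$ be its codimension in $G$.

We first bound $s+a$. As $G$ is general, $E$ lies in a component of $\Exc(R)$ of codimension $a$ in $X$. By lemma \ref{exc} and proposition \ref{iw}, the fiber of $\varphi_R$ through any $y\in E$ contains a subvariety of dimension at least $m+a$. By lemma \ref{saturate}, applied to $W_{k-1}$, the fiber of $\varphi_k$ through $y$ contains one of dimension at least $km+a$. Applying lemmas \ref{next} and \ref{sweep} (b) $l-k$ times, we find that the fiber of $\varphi_l$ through $y$ has dimension at least $lm+a$.

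Hence $\varphi_l^{-1}(\varphi_l(E))$ has dimension at least $s+lm+a$. It is a proper closed subset of $G$, so by (\ref{gk})
$$s+1+a\le g_{l+1}-lm\le m+\delta<2i_X .$$

A general linear section of $B$ of codimension $s+1$ is not empty and misses $S$. Let $Y$ be a component of its preimage in $G$. It has codimension at most $s+1$ in $G$ and is disjoint from $\Exc(R)$. By proposition \ref{meet}, applied to the Fano variety $G$, there is a short curve $\Gamma\subset G$ which meets $E$ and $Y$. It is not contracted by $\varphi_l$, so $[\Gamma]\in W_{l+1}\setminus W_l$.

Let $F$ be a component of a non trivial fiber of $\varphi_R$ which meets $\Gamma$. As $R$ is small, $\dim F\ge m+2$. By lemma \ref{sweep}, $\Gamma$ lies in a subvariety $Z$ with $\dim Z\ge2m+2$ and $N_1(Z)\subset\langle R,[\Gamma]\rangle$. In particular $Z\subset G$. By (\ref{base}), every point of $Z$ lies on a curve of $Z$ contracted by $\varphi_l$. The class of such a curve lies in
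$$\langle R,[\Gamma]\rangle\cap W_l=\langle R\rangle .$$
Thus $\Gamma\subset Z\subset\Exc(R)$, which is impossible because $\Gamma$ meets $Y$.
\end{proof}

\begin{proof}[End of the proof of theorems \ref{main} and \ref{tower}]
By proposition \ref{dominate}, the general fiber $G_k$ meets, and hence contains, a non trivial fiber of $\varphi_{R_k}$. The morphism $\varphi_{k-1}$ is finite on this fiber, so
$$f(R_k)\le\dim\varphi_{k-1}(G_k)=\dim X_{k-1}-\dim X_k .$$
This is theorem \ref{tower} (b). For $k=1$ it shows that $R_1$ is of fiber type, and summing over $k$ gives $\sum f(R_k)\le n$.

Every ray satisfies $m+c(R)\le f(R)\le n-c(R)$, by proposition \ref{iw} and because its fibers lie in $\Exc(R)$. So conditions (\ref{list}) are necessary. They are sufficient by example {\bf c} of section \ref{examples}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACO} M.~Andreatta, E.~Chierici and G.~Occhetta, \emph{Generalized Mukai conjecture for special Fano varieties}, Cent. Eur. J. Math. \textbf{2} (2004), 272--293.

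\bibitem{BCDD} L.~Bonavero, C.~Casagrande, O.~Debarre and S.~Druel, \emph{Sur une conjecture de Mukai}, Comment. Math. Helv. \textbf{78} (2003), 601--626.

\bibitem{BCD} L.~Bonavero, C.~Casagrande and S.~Druel, \emph{On covering and quasi-unsplit families of curves}, J. Eur. Math. Soc. \textbf{9} (2007), 45--57.

\bibitem{Cam} F.~Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992), 539--545.

\bibitem{CD} C.~Casagrande and S.~Druel, \emph{Locally unsplit families of rational curves of large anticanonical degree on Fano manifolds}, Int. Math. Res. Not. (2015), 10756--10800.

\bibitem{CO} E.~Chierici and G.~Occhetta, \emph{The cone of curves of Fano varieties of coindex four}, Internat. J. Math. \textbf{17} (2006), 1195--1221; arXiv:math/0401429.

\bibitem{Fu} K.~Fujita, \emph{Around the Mukai conjecture for Fano manifolds}, arXiv:1409.8433.

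\bibitem{FP} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997), 45--96.

\bibitem{Ko} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{LP} Y.-P.~Lee and R.~Pandharipande, \emph{A reconstruction theorem in quantum cohomology and quantum $K$-theory}, Amer. J. Math. \textbf{126} (2004), 1367--1379; arXiv:math/0104084.

\bibitem{Li} D.~Li, \emph{On Fujita's advanced generalized Mukai conjecture}, arXiv:2611.05452.

\bibitem{MM} A.~Musta\c{t}\u{a} and M.~A.~Musta\c{t}\u{a}, \emph{Intermediate moduli spaces of stable maps}, Invent. Math. \textbf{167} (2007), 47--90.

\bibitem{No} C.~Novelli, \emph{On Fano manifolds with an unsplit dominating family of rational curves}, arXiv:1109.1979.

\bibitem{No2} C.~Novelli, \emph{On Fano manifolds of large pseudoindex}, J. Algebra \textbf{449} (2016).

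\bibitem{NO} C.~Novelli and G.~Occhetta, \emph{Rational curves and bounds on the Picard number of Fano manifolds}, arXiv:0905.4388.

\bibitem{Oc} G.~Occhetta, \emph{A characterization of products of projective spaces}, Canad. Math. Bull. \textbf{49} (2006), 270--280.

\bibitem{OAI} OpenAI, \emph{The generalized Mukai conjecture}, preprint, 24 September 2026, github.com/openai/math.

\bibitem{TZ} Z.~Tian and H.~R.~Zong, \emph{One-cycles on rationally connected varieties}, Compos. Math. \textbf{150} (2014), 396--408.

\bibitem{Wi} J.~A.~Wi\'sniewski, \emph{On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. \textbf{417} (1991), 141--157.

\end{thebibliography}

\end{document}
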